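\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Spatial dominance and potential maximization for best response dynamics with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrium of a game is spatially dominant, in the sense of Hofbauer, if under best response dynamics with diffusion it takes over the whole space whenever it initially prevails on a large ball. We decide whether a strict equilibrium that uniquely maximizes the potential of a two-player potential game must have this property. For symmetric games the answer is yes with at most three strategies and no with four or more. In the latter case there is an open set of potential games with no spatially dominant state at all. For supermodular potential games the answer is yes with any number of strategies. We also prove that a generic supermodular game, with any number of players and with or without a potential, has a spatially dominant equilibrium. All results hold in every space dimension.
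\end{abstract}

\section{Introduction}

This paper is concerned with the long time behavior of the reaction-diffusion system
\begin{equation}\label{main}
p_t=\Delta p+b-p,\qquad b(x,t)\in B(p(x,t)),\qquad x\in\R^N,\ t>0,
\end{equation}
\begin{equation}\label{initial}
p(x,0)=\phi(x)\in\Sigma .
\end{equation}
Here $\Sigma\subset\R^n$ is a product of $\nu$ probability simplices, and $p_{ik}$ is the fraction of population $i$ that uses strategy $k$. The payoffs are given by a Lipschitz map $\pi:\Sigma\to\R^n$, and
\begin{equation}
B(p):=\{b\in\Sigma:\ b\cdot\pi(p)\ge q\cdot\pi(p)\ \text{for all }q\in\Sigma\}
\end{equation}
is the set of best responses. Thus players move at random, and at unit rate they switch to a strategy that is optimal at their location. This covers finite games in normal form, with one population per player, and symmetric games, with $\nu=1$. The vertices of $\Sigma$ are the \emph{pure states}. A state $a$ is a \emph{strict equilibrium} if $B(a)=\{a\}$.

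Every strict equilibrium is stable under uniformly small perturbations, so such perturbations do not distinguish between them. Hofbauer \cite{H1999} proposed a stronger test. A state $a\in\Sigma$ is \emph{spatially dominant} if there are $\eps,L>0$ such that every solution satisfies
\begin{equation}\label{dom}
\sup_{|x|\le L}|\phi(x)-a|\le\eps\quad\Longrightarrow\quad \lim_{t\to\infty}p(\cdot,t)=a\ \text{ locally uniformly in }\R^N .
\end{equation}
Nothing is assumed about $\phi$ outside the ball. At most one state can pass this test, so it gives a criterion for equilibrium selection, the problem studied by Harsanyi and Selten \cite{HS1988}.

Selection by traveling waves was studied in \cite{HHV1997,H1997}. With one population and two strategies, \eqref{main} is a scalar equation, and the situation is the one familiar from the work of Fife and McLeod \cite{FM1977} and of Aronson and Weinberger \cite{AW1978}. Hofbauer \cite{H1999} showed that spatial dominance agrees with risk dominance in $2\times2$ coordination games, and that $\frac12$-dominant equilibria are spatially dominant. Existence of solutions and further sufficient conditions were studied by Deguchi \cite{D2017}.

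A basic test of a selection criterion is provided by potential games \cite{MS1996}. In this paper a \emph{potential game} is one in which
\begin{equation}\label{pot}
\pi(p)=Ap,\qquad A=A^T,\qquad\text{with potential}\quad P(p):=\tfrac12\,p\cdot Ap .
\end{equation}
Every two-player potential game has the same best responses as a game of this form. The global maximizer of the potential is selected by logit dynamics \cite{B1993}, by perfect foresight dynamics \cite{HS1999}, and by robustness to incomplete information \cite{U2001}. Takahashi \cite{T2008} related \eqref{main} to perfect foresight dynamics and to global games when $\pi$ is linear. To our knowledge, however, it has remained open whether the maximizer is spatially dominant. The difficulty is that \eqref{dom} concerns all time-dependent solutions, while in general \eqref{main} is neither a gradient flow nor order preserving, even under \eqref{pot}.

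We answer this question. Let $a$ be a strict equilibrium that uniquely maximizes $P$. We prove that $a$ is spatially dominant if the game is supermodular, or if it is symmetric with at most three strategies. With four strategies the statement is false. For example, if $\eps>0$ is small, the symmetric game
\begin{equation}\label{example}
A=\begin{pmatrix}3+\eps&2&0&2\\2&3&2&0\\0&2&3&2\\2&0&2&3\end{pmatrix}
\end{equation}
has no spatially dominant state, and neither has any nearby potential game. For supermodular games we also solve the existence problem without assuming a potential. Along a monotone one-parameter family of such games, a spatially dominant equilibrium exists for all but finitely many values of the parameter.

Our main tool for potential games is an energy written in terms of $b$ rather than $p$. Its sign is controlled by $P$ even when $A$ is indefinite. We do not need it to decrease along solutions. We use its constrained minimizers as barriers, and the minimizers of its exponentially weighted version as traveling waves. The latter construction follows the method of Muratov \cite{M2004} and of Lucia, Muratov and Novaga \cite{LMN2008}. After a change of variable, the weighted energy is the discounted potential of Hofbauer and Sorger \cite{HS1999}. The waves show that only the maximizer can be spatially dominant. This necessary condition is close to what can be obtained by combining \cite{HS1999} and \cite{T2008}, and we claim no priority for it. The fixed point argument for supermodular games is related to those used for other selection criteria in \cite{FMP2003,OTH2008,T2008}.

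Section \ref{s:pre} contains the barrier criterion. Section \ref{s:pot} introduces the energy and proves the necessary condition, Theorem \ref{t:wave}. Supermodular games are treated in Section \ref{s:super}, with the selection result in Theorem \ref{t:superpot} and the threshold result in Theorem \ref{t:threshold}. In Section \ref{s:sym} we prove the positive result for three strategies, Theorem \ref{t:three}, and the negative result for four or more, Theorem \ref{t:four}.

\section{Preliminaries}\label{s:pre}

Initial data are only assumed to be measurable. A \emph{solution} of \eqref{main} and \eqref{initial} is a pair of measurable $\Sigma$-valued functions $p,b$ such that $b\in B(p)$ almost everywhere and
\begin{equation}\label{duhamel}
p(t)=e^{-t}e^{t\Delta}\phi+\int_0^te^{-(t-s)}e^{(t-s)\Delta}b(s)\,ds .
\end{equation}
Solutions need not be unique. Their existence is standard, and we recall the argument.

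\begin{prop}\label{p:exist}
Every initial datum admits a solution. If $\phi$ is constant, the solution can be chosen independent of $x$.
\end{prop}

\begin{proof}
Let $b^\eta(p)$ maximize $q\cdot\pi(p)-\eta\sum q_{ik}\log q_{ik}$ over $q\in\Sigma$. This map is Lipschitz, and the right side of \eqref{duhamel} is an average of points of $\Sigma$. Hence Picard iteration gives a $\Sigma$-valued solution $p^\eta$ of \eqref{duhamel} with $b=b^\eta(p^\eta)$. It is independent of $x$ if $\phi$ is. Along a sequence $\eta\to0$ we have $b^\eta(p^\eta)\to b$ weakly-$*$ in $L^\infty$, and therefore $p^\eta\to p$ pointwise. For each vertex $q$, the inequality $(b^\eta(p^\eta)-q)\cdot\pi(p^\eta)\ge-C\eta$ passes to the limit.
\end{proof}

By taking data equal to two different states on two disjoint balls, we see that at most one state is spatially dominant.

Let $K$ denote convolution on $\R$ with $\frac12e^{-|x|}$, so that $K=(1-\partial_x^2)^{-1}$ on bounded functions. Inequalities between vectors, and the addition of a scalar to a vector, are understood componentwise. Let $\Lambda:\Sigma\to\R^m$ be affine. A bounded measurable function $\beta:\R\to\R^m$, constant near $-\infty$ and near $+\infty$, is a \emph{$\Lambda$-barrier} for $a\in\Sigma$ if the following hold.
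\begin{enumerate}
\item[(B1)] $\beta\ge\Lambda a$ everywhere, and $\beta(+\infty)\ge\Lambda q$ for all $q\in\Sigma$.
\item[(B2)] There is $\delta>0$ such that, for almost every $x$, every $j$ and every $p\in\Sigma$, the conditions
\[
\Lambda p\le K\beta(x)+\delta,\qquad \Lambda_jp\ge K\beta_j(x)-\delta
\]
imply that $\Lambda_jb\le\beta_j(x)$ for all $b\in B(p)$.
\end{enumerate}
A barrier is stationary and one-dimensional, but it controls solutions in every dimension.

\begin{prop}\label{p:barrier}
Let $\beta$ be a $\Lambda$-barrier for $a$. There are $\eps,L,c>0$ such that every solution with $|\phi-a|\le\eps$ on $\{|x|\le L\}$ satisfies
\[
\limsup_{t\to\infty}\ \sup_{|x|\le ct/2}\Lambda_jp(x,t)\le\beta_j(-\infty),\qquad j=1,\dots,m .
\]
\end{prop}

\begin{proof}
For $R,c>0$ and $t\in\R$ put
\[
\bar\beta(x,t):=\beta(|x|-R-ct),\qquad Y(t):=\int_0^\infty e^{-s}e^{s\Delta}\bar\beta(t-s)\,ds .
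\]
We claim that
\begin{equation}\label{approx}
\sup_{x\in\R^N,\ t\ge0}\big|Y(x,t)-K\beta(|x|-R-ct)\big|\to0\qquad\text{as }R\to\infty,\ c\to0 .
\end{equation}
It suffices to check this along sequences $(x,t,R,c)$ for which $|x|-R-ct$ has a limit $\xi\in[-\infty,\infty]$. If $\xi=\pm\infty$, both terms tend to $\beta(\pm\infty)$ by dominated convergence. Otherwise $|x|\to\infty$, and after a rotation $x$ lies on the positive first axis. For fixed $s,y_2,\dots,y_N$, the function $y_1\mapsto|x+y|-R-c(t-s)$ tends to $\xi+y_1$ locally in $C^1$. Hence $\bar\beta(x+y,t-s)\to\beta(\xi+y_1)$ in $L^1_{\rm loc}(dy\,ds)$. Since
\[
\int_0^\infty e^{-s}(4\pi s)^{-1/2}e^{-y_1^2/4s}\,ds=\tfrac12e^{-|y_1|},
\]
both terms tend to $K\beta(\xi)$. This proves \eqref{approx}.

Fix $R$ and $c$ so that the supremum in \eqref{approx} is at most $\delta/8$. Put
\[
\bar Y:=Y+\tfrac14\delta e^{-t},\qquad z:=\Lambda p-\bar Y .
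\]
Then $z_t-\Delta z+z=\Lambda b-\bar\beta$. Also $\bar Y(x,0)\ge K\beta(|x|-R)+\delta/8$. By (B1) we can therefore choose $L$ and $\eps$ so that $z(\cdot,0)\le0$.

Suppose that $z(\cdot,t_0)\le0$. Duhamel's formula gives $z\le C(t-t_0)$, so $z\le\delta/2$ on $[t_0,t_0+\tau]$ for some $\tau>0$ independent of $t_0$. Each component of $\bar Y$ is within $\delta/2$ of that of $K\beta(|x|-R-ct)$. On this time interval (B2) thus gives $\Lambda_jb\le\bar\beta_j$ almost everywhere in $\{z_j>0\}$. By Kato's inequality, $z_j^+$ is a bounded subsolution of the heat equation. It tends to zero uniformly as $t\downarrow t_0$, so it vanishes. By induction, $\Lambda p\le\bar Y$ for all $t\ge0$. Finally, $\bar Y\to\beta(-\infty)$ uniformly in $|x|\le ct/2$ as $t\to\infty$.
\end{proof}

Most of our barriers will come from the following objects. Number the strategies of each population, and let
\begin{equation}\label{tails}
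\Gamma_{ik}p:=\sum_{l\ge k}p_{il},\qquad p\preceq q\ \Longleftrightarrow\ \Gamma p\le\Gamma q .
\end{equation}
With this order $\Sigma$ is a lattice. Its least and greatest elements are pure states, denoted by $\bot$ and $\top$.

An \emph{upper profile} for a pure state $a$ is a measurable $b:\R\to\Sigma$ such that $b\succeq a$, $b=a$ near $-\infty$, $b=\top$ near $+\infty$, and for almost every $x$
\begin{equation}\label{profile}
(\pi_{il}-\pi_{ik})(Kb(x))\le0\qquad\text{whenever }b_{ik}(x)>0\text{ and }l>k .
\end{equation}
In words, nobody gains by moving to a higher strategy. The profile is \emph{strict} if \eqref{profile} holds with $0$ replaced by $-\mu$, for a constant margin $\mu>0$. \emph{Lower profiles} are defined by reversing the numbering: $b\preceq a$, $b=a$ near $-\infty$, $b=\bot$ near $+\infty$, and \eqref{profile} holds for $l<k$.

\section{Potential Games}\label{s:pot}

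Throughout this section we assume \eqref{pot} and fix a strict equilibrium $a$. Put $\ell(u):=-u\cdot Aa$. By strictness there are $\kappa,\delta_0>0$ such that for all $q\in\Sigma$
\begin{equation}\label{strict}
\ell(q-a)\ge\kappa|q-a|,\qquad\text{and}\qquad B(q)=\{a\}\ \text{ if }|q-a|<\delta_0 .
\end{equation}
In particular, $a$ is a strict local maximizer of $P$. Adding a constant vector $g$ to the payoffs does not leave the class \eqref{pot}. Indeed, the matrix $A+\nu^{-1}(g\mathbf 1^T+\mathbf 1g^T)$ has the same best responses as the payoffs $Ap+g$, and its potential is $P(p)+g\cdot p$.

For $c\ge0$ define $\alpha\in(0,1]$ by $\alpha^{-1}-\alpha=c$. Then
\[
1-c\partial_x-\partial_x^2=(1+\alpha\partial_x)(1-\alpha^{-1}\partial_x).
\]
The inverse of this operator on bounded functions is $K_c:=TS$, where
\[
Sf(x):=\alpha\int_0^\infty e^{-\alpha s}f(x+s)\,ds,\qquad Tf(x):=\frac1\alpha\int_0^\infty e^{-s/\alpha}f(x-s)\,ds .
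\]
Both $S$ and $T$ are averages, so they preserve the class of $\Sigma$-valued functions. Note that $K_0=K$.

A \emph{wave of speed $c$} is a function $p=K_cb$, with $b:\R\to\Sigma$ measurable, such that $b\in B(p)$ almost everywhere, $p(+\infty)=a$ and $p\not\equiv a$. Then $p(x_1-ct)$ solves \eqref{main}, and for $c>0$ it advances into the state $a$.

\begin{thm}\label{t:wave}
Let $a$ be a strict equilibrium of a potential game.
\begin{enumerate}
\item A wave of positive speed exists if and only if $P(a)<\max_\Sigma P$.
\item If $a$ is spatially dominant, then $a$ is the unique maximizer of $P$.
\end{enumerate}
\end{thm}

We first show that a wave of positive speed raises the potential. We then construct waves by minimization. The identity in the first step corresponds to the monotonicity of the Hamiltonian in \cite{HS1999}.

\begin{lemma}\label{l:raise}
If $p$ is a wave of speed $c>0$, then $P(a)<\max_\Sigma P$, and $p(x)$ does not tend to $a$ as $x\to-\infty$.
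\end{lemma}

\begin{proof}
Put $z:=Sb$, so that $z'=\alpha(z-b)$ and $p'=\alpha^{-1}(z-p)$. The function $M(x):=\max_{q\in\Sigma}q\cdot Ap(x)$ is Lipschitz. For almost every $x$, the function $y\mapsto M(y)-b(x)\cdot Ap(y)$ attains its minimum at $y=x$. Hence $M'=b\cdot Ap'$ almost everywhere. Let
\[
G:=M-z\cdot Ap .
\]
Then $G\ge0$, since $z\in\Sigma$. Almost everywhere we have $G=(b-z)\cdot Ap$ and
\[
G'=\alpha^{-1}(b-z)\cdot A(z-p)+\alpha G=-\alpha^{-2}\,(P(z))'-cG .
\]
By \eqref{strict}, $b=z=a$ and $G=0$ for large $x$. Integrating, we obtain
\[
G(x)+\alpha^{-2}\big(P(z(x))-P(a)\big)=c\int_x^\infty G\,dy .
\]
If $G\equiv0$, then $P(z)\equiv P(a)$. Since $z$ is continuous and $a$ is a strict local maximizer, this forces $z\equiv a$ and $p\equiv a$, which is excluded. The left side is bounded, so $0<\int G<\infty$. As $G$ is Lipschitz, $G(-\infty)=0$. Therefore $\lim_{x\to-\infty}P(z(x))>P(a)$, which is the first assertion. If $p(-\infty)=a$, then $b=a$ near $-\infty$ by \eqref{strict}. This gives $z(-\infty)=a$, a contradiction.
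\end{proof}

Let $X_c$ be the set of measurable $b:\R\to\Sigma$ with $\int e^{cx}|b-a|\,dx<\infty$. On $X_c$ we define the energy
\begin{equation}\label{Phi}
\Phi_c[b]:=\alpha^{-2}\int_\R e^{cx}\big(P(a)-P(Sb)\big)\,dx .
\end{equation}
By Fubini's theorem, $\int e^{cx}Sf\,dx=\alpha^2\int e^{cx}f\,dx$, and the adjoint of $S$ in $L^2(e^{cx}dx)$ is $\alpha^2T$. Thus $K_c=\alpha^{-2}S^*S$ is self-adjoint in this space. With $u=b-a$ we obtain
\begin{equation}\label{Phi2}
\Phi_c[b]=\int_\R e^{cx}\Big(\ell(u)-\tfrac12\,u\cdot AK_cu\Big)dx .
\end{equation}
The derivative of $\Phi_c$ at $b$ in the direction $\tilde b-b$ is $-\int e^{cx}(\tilde b-b)\cdot AK_cb\,dx$. We may take $\tilde b$ equal to a vertex on a bounded measurable set, and equal to $b$ elsewhere. This gives the following optimality condition.
\begin{enumerate}
\item[(E)] If $b$ minimizes $\Phi_c$ among the elements of $X_c$ that agree with it outside a measurable set $U$, then $b\in B(K_cb)$ almost everywhere in $U$.
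\end{enumerate}

\begin{lemma}\label{l:wave}
If $P(a)<\max_\Sigma P$, there is a wave of positive speed. If $a$ is one of several maximizers, there is a wave of speed zero.
\end{lemma}

\begin{proof}
Suppose first that $P(q)>P(a)$ for some $q\in\Sigma$, and let
\[
J:=\{c>0:\ \inf\nolimits_{X_c}\Phi_c<0\}.
\]
If $b=q$ for $x<0$ and $b=a$ for $x>0$, then $Sb=q+(a-q)e^{\alpha x}$ for $x<0$. Hence $c\,\Phi_c[b]\to P(a)-P(q)<0$ as $c\to0$, and $J$ is not empty. By Minkowski's inequality, the norm of $S$ in $L^2(e^{cx}dx)$ is at most $\alpha/(\alpha+c/2)$. So that of $K_c$ is at most $4/c^2$. By \eqref{strict} and \eqref{Phi2},
\begin{equation}\label{largec}
\Phi_c[b]\ge(\kappa-Cc^{-2})\int_\R e^{cx}|b-a|\,dx .
\end{equation}
Thus $c^\dag:=\sup J$ is positive and finite.

Let $Z$ be the set of measurable $b:\R\to\Sigma$ with $b=a$ on $(0,\infty)$. It is weakly-$*$ sequentially compact. By \eqref{Phi} and dominated convergence, $(c,b)\mapsto\Phi_c[b]$ is sequentially continuous on $(0,\infty)\times Z$. Moreover,
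\begin{equation}\label{shift}
\Phi_c[b(\cdot-s)]=e^{cs}\Phi_c[b].
\end{equation}
An element of $X_c$ with negative energy keeps negative energy if it is replaced by $a$ sufficiently far to the right. By \eqref{shift}, it follows that $c\in J$ if and only if $\min_Z\Phi_c<0$. In particular $J$ is open, so $\Phi_{c^\dag}\ge0$ on $X_{c^\dag}$.

For $c\in J$ let $b_c$ minimize $\Phi_c$ over $Z$. It cannot equal $a$ almost everywhere on an interval $(-s,0)$, since a shift would then lower the energy. By (E) and \eqref{strict}, this implies
\begin{equation}\label{nontrivial}
|K_cb_c(0)-a|\ge\delta_0 .
\end{equation}
Let $c\to c^\dag$ along a sequence in $J$ for which $b_c\to b$ weakly-$*$. Then $\Phi_{c^\dag}[b]\le0$, so $b$ minimizes $\Phi_{c^\dag}$ over all of $X_{c^\dag}$. The bound \eqref{nontrivial} passes to the limit. By (E), $K_{c^\dag}b$ is a wave.

Now let $q\ne a$ be another maximizer. Replace $P(p)$ by $P(p)+\eta\,\ell(p)$ with small $\eta>0$. Then $q$ has a higher potential than $a$, while \eqref{strict} and \eqref{largec} hold with constants independent of $\eta$. The first part gives waves with bounded speeds and with $b\in Z$, which satisfy \eqref{nontrivial}. As in Proposition \ref{p:exist}, a subsequential limit as $\eta\to0$ is a wave for the original game. Its speed is zero by Lemma \ref{l:raise}.
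\end{proof}

The two lemmas give part 1 of Theorem \ref{t:wave}. If $a$ is not the unique maximizer, take the wave of Lemma \ref{l:wave}. For large $s$, the solution $p(x_1+s-ct)$ satisfies the hypothesis of \eqref{dom}. It does not converge locally uniformly to $a$. This is clear if $c=0$, and follows from Lemma \ref{l:raise} if $c>0$. This proves part 2.

We close the section with the construction that underlies both sufficiency results. It uses the energy at $c=0$.

\begin{prop}\label{p:profiles}
If the strict equilibrium $a$ is the unique maximizer of $P$, then for any numbering of the strategies it has a strict upper profile and a strict lower profile.
\end{prop}

\begin{proof}
By symmetry it suffices to find the upper profile. Delete all strategies below those used in $a$, so that now $a=\bot$. By \eqref{strict} and compactness,
\begin{equation}\label{sharpmax}
P(a)-P(q)\ge\kappa'|q-a|\qquad\text{for all }q\in\Sigma ,
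\end{equation}
with some $\kappa'>0$. Add $2\mu k$ to each payoff $\pi_{ik}$, where $\mu>0$ is so small that \eqref{strict} and \eqref{sharpmax} persist with smaller constants. For the modified game,
\[
\int|b-a|\,dx\le C\int\ell(b-a)\,dx=C\int\ell(Sb-a)\,dx\le C'\Phi_0[b]\qquad\text{for all }b\in X_0 .
\]
The integrand in \eqref{Phi} is nonnegative. By weak-$*$ compactness and Fatou's lemma, $\Phi_0$ therefore has a minimizer $\tilde b$ among the elements of $X_0$ that equal $\top$ on $(0,R)$.

By (E), $\tilde b$ is a best response to $K\tilde b$ in the modified game for almost every $x<0$. Since $\tilde b-a\in L^1$, we have $K\tilde b(-\infty)=a$. Hence $\tilde b=a$ near $-\infty$, after a change on a null set. In the original game, $\tilde b$ satisfies \eqref{profile} on $(-\infty,0)$ with margin $2\mu$.

Let $b=\tilde b$ on $(-\infty,0)$ and $b=\top$ on $[0,\infty)$. Then $|Kb-K\tilde b|\le Ce^{-R}$ on $(-\infty,0)$, with $C$ independent of $R$. For large $R$, $b$ is an upper profile with margin $\mu$.
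\end{proof}

\section{Supermodular Games}\label{s:super}

A game is \emph{supermodular} if, for some numbering of the strategies,
\begin{equation}\label{super}
\pi_{il}-\pi_{ik}\ \text{ is nondecreasing with respect to }\preceq\ \text{ whenever }l>k .
\end{equation}
We fix such a numbering. Our first result identifies the selected equilibrium when there is a potential.

\begin{thm}\label{t:superpot}
In a supermodular potential game, a strict equilibrium is spatially dominant if and only if it is the unique maximizer of $P$.
\end{thm}

This follows from Theorem \ref{t:wave}, Proposition \ref{p:profiles} and the next lemma, which does not require a potential.

\begin{lemma}\label{l:super}
Assume \eqref{super}. A pure state $a$ that has a strict upper profile and a strict lower profile is a spatially dominant strict equilibrium.
\end{lemma}

\begin{proof}
Letting $x\to-\infty$ in the inequalities for the two profiles shows that $a$ is a strict equilibrium.

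Let $b$ be an upper profile with margin $\mu$. We show that $\Gamma b$ is a $\Gamma$-barrier. Condition (B1) is clear. Put $q:=Kb(x)$ and suppose that $\Gamma p\le\Gamma q+\delta$. Then $|p\vee q-q|\le C\delta$, because $\Gamma(p\vee q)=\max(\Gamma p,\Gamma q)$. If $b_{ik}(x)>0$ and $l>k$, then for small $\delta$
\[
(\pi_{il}-\pi_{ik})(p)\le(\pi_{il}-\pi_{ik})(p\vee q)\le-\mu+C\delta<0 .
\]
So no optimal strategy at $p$ lies above a strategy that the same population uses in $b(x)$. This gives (B2).

In the same way, a strict lower profile yields a $(-\Gamma)$-barrier. Proposition \ref{p:barrier}, applied to both barriers, shows that $\Gamma p\to\Gamma a$ locally uniformly for all data close to $a$ on a large ball.
\end{proof}

We now drop the potential and consider the monotone family of games
\[
\pi^h_{ik}:=\pi_{ik}+hk,\qquad h\in\R .
\]

\begin{thm}\label{t:threshold}
Assume \eqref{super}. There are numbers $-\infty=h_0<h_1<\dots<h_{r+1}=\infty$ and pure states $a^0\preceq\dots\preceq a^r$, independent of $N$, such that $a^j$ is a spatially dominant strict equilibrium of $\pi^h$ for all $h\in(h_j,h_{j+1})$.

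The supermodular games that have a spatially dominant strict equilibrium contain a relatively open and dense set, in the uniform norm on payoffs.
\end{thm}

\begin{proof}
Let $\mathcal A(h)$ be the set of pure states that have a strict lower profile for $\pi^h$. It contains $\bot$, by the constant profile, and it increases with $h$. There are finitely many pure states, so $\mathcal A$ is locally constant outside a finite set $\{h_1,\dots,h_r\}$.

Fix $h$ outside this set, and choose $h<h'<h''$ with $\mathcal A(h'')=\mathcal A(h)$. Let $a$ be a maximal element of $\mathcal A(h)$, and let $b^a$ be a strict lower profile of $a$ for $\pi^h$. We claim that $a$ has an upper profile for $\pi^{h'}$.

For $q\in\Sigma$ let $D(q)$ be the following pure state: each population uses its largest strategy that maximizes $\pi^{h'}(q)$ among the strategies not below the one it uses in $a$. By \eqref{super}, $D$ is order preserving. For $L>0$ consider the nondecreasing functions $b$ from $\R$ to the pure states, with $b=a$ on $(-\infty,0)$ and $b=\top$ on $(L,\infty)$. They form a complete lattice under the pointwise order. Replacing $b$ by $D(Kb)$ on $[0,L]$ defines an order preserving map of this lattice into itself. By Tarski's theorem, every such map has a fixed point. Call it $b_L$.

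Suppose that $b_L(0)=a$ for some $L$. Then \eqref{profile} holds for $\pi^{h'}$ on $[0,\infty)$ by construction. It also holds for $x<0$, since $Kb_L(x)\preceq Kb_L(0)$. So $b_L$ is the required upper profile.

Otherwise $b_L(0)\ne a$ for all $L$. By Helly's theorem, $b_L\to b$ pointwise along a sequence $L\to\infty$. The limit is nondecreasing, equals $a$ on $(-\infty,0)$, and equals a pure state $a'\succ a$ near $+\infty$. We show that, for $\pi^{h'}$, nobody in $b$ gains by moving to a lower strategy. For moves to strategies not below those of $a$, this is inherited from the fixed point property. For the other moves, let $x\to-\infty$ in the inequalities for $b^a$. This shows that the strategies of $a$ beat all lower ones at the state $a$. By \eqref{super} they also do so at $Kb(x)\succeq a$, which covers these moves as well.

For $\pi^{h''}$, every downward move in $b$ therefore loses at least $h''-h'$. Now join the two profiles by setting
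\[
\hat b(x):=\begin{cases}b(-x-2R),&x\le-R,\\ b^a(x),&x>-R .\end{cases}
\]
On each of the two half-lines, $K\hat b$ differs by $O(e^{-R})$ from $K$ applied to the profile used there. For large $R$, $\hat b$ is thus a strict lower profile of $a'$ for $\pi^{h''}$. Hence $a'\in\mathcal A(h'')=\mathcal A(h)$, contrary to the maximality of $a$. The claim follows.

An upper profile for $\pi^{h'}$ is strict for $\pi^h$. By Lemma \ref{l:super}, $a$ is spatially dominant for $\pi^h$. Only one state can be spatially dominant, so $a$ is the greatest element of $\mathcal A(h)$. It is therefore nondecreasing in $h$ and independent of $N$.

Finally, $h$ can be taken arbitrarily close to $0$, and strict profiles persist under small changes of the payoffs. This proves the last assertion.
\end{proof}

\section{Symmetric Games with Three or More Strategies}\label{s:sym}

In this section $\nu=1$ and \eqref{pot} holds, with no supermodularity assumed. The pure states are the unit vectors $\mathbf e_1,\dots,\mathbf e_n$. The next two theorems determine exactly for which $n$ potential maximization implies spatial dominance.

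\begin{thm}\label{t:three}
Let $n\le3$. A strict equilibrium is spatially dominant if and only if it is the unique maximizer of $P$.
\end{thm}

\begin{thm}\label{t:four}
Let $n\ge4$. Let $A_0$ be the block diagonal matrix formed by the matrix \eqref{example} with $\eps=0$ and the identity of size $n-4$. Suppose that $A$ is symmetric, sufficiently close to $A_0$, and satisfies $A_{11}>\max\{A_{22},A_{33},A_{44}\}$. Then the following hold.
\begin{enumerate}
\item The state $\mathbf e_1$ is a strict equilibrium and the unique maximizer of $P$.
\item There is a nonconstant stationary solution $p(x_1)$ with $p(\pm\infty)=\mathbf e_1$. It is the only solution with this initial datum.
\item No state in $\Sigma$ is spatially dominant.
\end{enumerate}
\end{thm}

With three strategies the game need not be supermodular in any numbering. However, (B2) only involves states that nearly touch the barrier in one coordinate. The maximality of the potential supplies enough monotonicity in the remaining coordinate.

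\begin{proof}[Proof of Theorem \ref{t:three}]
Necessity follows from Theorem \ref{t:wave}, and the case $n=1$ is trivial. Let the strict equilibrium $\mathbf e_1$ be the unique maximizer. For $j,k\ge2$ put
\[
\ell_j:=(\mathbf e_1-\mathbf e_j)\cdot A\mathbf e_1>0,\qquad M_{jk}:=(\mathbf e_j-\mathbf e_1)\cdot A(\mathbf e_k-\mathbf e_1).
\]
Then $\pi_j-\pi_1=\sum_{k\ge2}M_{jk}p_k-\ell_j$. The inequality $P(\mathbf e_j)<P(\mathbf e_1)$ says that $M_{jj}<2\ell_j$. Write $s:=1-p_1$.

Suppose first that $M_{jk}<2\ell_j$ for all $j,k$. This is the $\frac12$-dominant case, and it includes $n=2$. For small $\delta$ we have $B(p)=\{\mathbf e_1\}$ whenever $s\le\frac12+\delta$. The indicator function $\beta$ of $(0,\infty)$ satisfies $K\beta\le\frac12$ on $(-\infty,0]$. Hence it is an $s$-barrier, and Proposition \ref{p:barrier} gives the result.

In the remaining case $n=3$. Number the strategies so that $\ell_2\le\ell_3$. Then
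\begin{equation}\label{M23}
M_{23}\ge2\ell_2>\max\{M_{22},0\}.
\end{equation}
We use $s$ and $r:=p_3$ as coordinates on $\Sigma$, and write
\begin{align*}
v&:=\pi_2-\pi_1=M_{22}\,s+(M_{23}-M_{22})\,r-\ell_2,\\
g&:=\pi_3-\pi_1=M_{23}\,s+(M_{33}-M_{23})\,r-\ell_3,\\
w&:=\pi_3-\pi_2=g-v .
\end{align*}
By \eqref{M23}, $v$ is increasing in $r$, while $g$ and $w$ are increasing in $s$.

Let $b$ be the upper profile from Proposition \ref{p:profiles}, with margin $\mu$ and with $b=\mathbf e_3$ on $[0,\infty)$. We define $\Lambda$ and $\beta$ according to two cases:
\begin{align*}
\Lambda&=(s,r),&\beta&=(s(b),r(b)),&&\text{if }M_{33}\ge M_{23},\\
\Lambda&=(s,r,w),&\beta&=\big(s(b),\,r(b),\,2\delta+\mathbf 1_{(R,\infty)}\max\nolimits_\Sigma|w|\big),&&\text{if }M_{33}<M_{23}.
\end{align*}
Here $\delta$ is small compared with $\mu$. In the second case $R$ is chosen so large that $K\beta_3\le3\delta$ on $(-\infty,0]$. Condition (B1) holds, since $w(\mathbf e_1)=\ell_2-\ell_3\le0$. To verify (B2), put $q:=Kb(x)$ and let $p$ satisfy its hypotheses for the index $j$.

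\emph{The component $s$.} We may assume that $s(b(x))<1$. Then $x<0$ and $b(x)$ uses strategy 1, so $v(q)\le-\mu$ and $g(q)\le-\mu$. Since $|s(p)-s(q)|\le\delta$ and $r(p)\le r(q)+\delta$, we obtain $v(p)\le-\mu+C\delta$. If $M_{33}\ge M_{23}$, then $g$ is nondecreasing in $r$, and the same bound holds for $g(p)$. If $M_{33}<M_{23}$, then $w(p)\le4\delta$, so $g(p)\le v(p)+4\delta$. In both cases $B(p)=\{\mathbf e_1\}$, as required.

\emph{The component $r$.} We may assume that $r(b(x))<1$. Then $b(x)$ uses strategy 1 or 2, so $\min\{g(q),w(q)\}\le-\mu$. Now $|r(p)-r(q)|\le\delta$ and $s(p)\le s(q)+\delta$. Hence $\min\{g(p),w(p)\}\le-\mu+C\delta<0$. Strategy 3 is not optimal at $p$, so $r=0$ on $B(p)$.

\emph{The component $w$, when $M_{33}<M_{23}$.} Here $w(p)\ge K\beta_3(x)-\delta>0$, so strategy 2 is not optimal at $p$. Moreover,
\[
w(\mathbf e_3)=w(\mathbf e_1)+M_{33}-M_{23}<w(\mathbf e_1)\le0 .
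\]
Thus $w\le0\le\beta_3(x)$ on $B(p)$.

So $\beta$ is a barrier. Proposition \ref{p:barrier} gives $s(p)\to0$ locally uniformly, that is, $p\to\mathbf e_1$.
\end{proof}

With four strategies a new configuration becomes possible. The strategies $1,2,3,4,1$ can occupy consecutive intervals in such a way that neighboring interfaces repel each other. This repulsion can balance the advantage of strategy 1.

\begin{proof}[Proof of Theorem \ref{t:four}]
For $A$ close to $A_0$, every pure state is a strict equilibrium. The entry $A_{11}$ exceeds all other entries, so $p\cdot Ap<A_{11}$ unless $p=\mathbf e_1$. This proves part 1.

For part 2, put
\[
(a_0,a_1,a_2,a_3,a_4):=(\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_4,\mathbf e_1),\qquad d_j:=a_j-a_{j-1},\qquad G_{jk}:=d_j\cdot Ad_k .
\]
At $A=A_0$ we have $G_{jj}=2$ and $G_{j,j+1}=1$. Given $\xi_1<\dots<\xi_4$, set $\xi_0=-\infty$ and $\xi_5=\infty$. Let $b=a_j$ on $(\xi_j,\xi_{j+1})$, and let $p:=Kb$. Away from the points $\xi_k$,
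\begin{equation}\label{pulse}
p(x)=b(x)+\frac12\sum_{k=1}^4\operatorname{sgn}(\xi_k-x)\,e^{-|x-\xi_k|}\,d_k .
\end{equation}
We first choose the $\xi_j$ so that $a_{j-1}$ and $a_j$ earn equal payoffs at $\xi_j$. By \eqref{pulse} and the symmetry of $A$,
\[
\tau_j:=d_j\cdot Ap(\xi_j)=P(a_j)-P(a_{j-1})+\frac12\sum_{k\ne j}\operatorname{sgn}(k-j)\,G_{jk}\,e^{-|\xi_j-\xi_k|}.
\]
The sum $\tau_1+\dots+\tau_4$ vanishes identically. Put $y_i:=e^{\xi_i-\xi_{i+1}}$ for $i=1,2,3$. Taking partial sums, we see that all the $\tau_j$ vanish if and only if
\begin{equation}\label{balance}
\sum_{j\le i<k}G_{jk}\,y_j\cdots y_{k-1}=A_{11}-A_{i+1,i+1},\qquad i=1,2,3 .
\end{equation}
The left side has the form $y_i\,(G_{i,i+1}+O(|y|))$. At $A=A_0$, the point $y=0$ solves \eqref{balance}, and the Jacobian in $y$ is the identity. The implicit function theorem gives a solution $y(A)$ that tends to $0$ as $A\to A_0$. The right sides of \eqref{balance} are positive, so $0<y_i<1$. This determines the points $\xi_j$ up to a common translation. Their mutual distances tend to infinity as $A\to A_0$.

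We next check that $b\in B(p)$. Let $I_j$ be the set of points for which $\xi_j$ is the nearest of $\xi_1,\dots,\xi_4$. In what follows, $o(1)$ refers to the limit $A\to A_0$. By \eqref{pulse}, on $I_j$ the state $p(x)$ is within $o(1)$ of the segment $[a_{j-1},a_j]$. In the game $A_0$, at every point of this segment the better of $a_{j-1},a_j$ earns at least $\frac52$, and every other strategy earns at most $2$. So only $a_{j-1}$ and $a_j$ can be optimal on $I_j$. Their payoff difference $d_j\cdot Ap(x)$ vanishes at $\xi_j$. By \eqref{pulse}, it is within $o(1)$ in $C^1(I_j)$ of
\[
\operatorname{sgn}(x-\xi_j)\big(1-e^{-|x-\xi_j|}\big).
\]
It therefore has the sign of $x-\xi_j$. More precisely, $b(x)$ beats every other pure strategy by at least
\begin{equation}\label{margin}
\tfrac14\min\{1,|x-\xi_1|,\dots,|x-\xi_4|\}.
\end{equation}
Thus $p(x_1)$ is a nonconstant stationary solution with $p(\pm\infty)=\mathbf e_1$.

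Let $(\tilde p,\tilde b)$ be any solution with the same initial datum, and put $\theta(t):=\|\tilde p(t)-p\|_\infty$. Then $\tilde b$ can differ from $b$ only where the margin \eqref{margin} is at most $C\theta(t)$. When $\theta(t)$ is small, this set lies in four slabs of width $C\theta(t)$. From \eqref{duhamel} we obtain
\[
\theta(t)\le C\int_0^t\big(1+(t-s)^{-1/2}\big)\theta(s)\,ds .
\]
Gronwall's inequality gives $\theta\equiv0$, which completes part 2.

Translates of this solution show that $\mathbf e_1$ is not spatially dominant. The other pure states are excluded by Theorem \ref{t:wave}. Finally, let $q$ be a state with $q_i,q_j>0$ for some $i\ne j$. Since $A_{ii}+A_{jj}>2A_{ij}$, the potential is strictly convex in the direction $\mathbf e_i-\mathbf e_j$. Hence there are constant initial data arbitrarily close to $q$ whose potential exceeds $P(q)$. Along the spatially constant solution given by Proposition \ref{p:exist},
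\[
\frac{d}{dt}P(p)=(b-p)\cdot Ap\ge0 .
\]
This solution cannot converge to $q$, and part 3 follows.
\end{proof}

\begin{rmk}
The example also applies to two populations. Let both players have the common payoff matrix $A$ of Theorem \ref{t:four}. Then $(\mathbf e_1,\mathbf e_1)$ is a strict equilibrium and the unique maximizer of the potential. It is not spatially dominant, because $(p,p)$ is a stationary solution.
\end{rmk}

\begin{rmk}
The potential in Theorems \ref{t:wave}, \ref{t:superpot} and \ref{t:three} cannot be replaced by a general nonquadratic one. Consider the symmetric three-player game with $\pi_1=\frac3{10}$ and $\pi_2=p_2^2$. It is supermodular, and its potential $\frac3{10}p_1+\frac13p_2^3$ is maximal only at $\mathbf e_2$. However, $B(p)=\{\mathbf e_1\}$ for $p_2\le0.54$. The first barrier in the proof of Theorem \ref{t:three} then shows that $\mathbf e_1$ is spatially dominant.
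\end{rmk}

\end{document}
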